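# Optimal scaling of round-trip times in broad-histogram Monte Carlo simulations with local updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a broad-histogram ensemble with local updates whose mean round-trip time between the ground state and zero energy is $O(N^2)$, for both the fully frustrated and the ferromagnetic 2D Ising model with $N$ spins. The bound is proved for arbitrarily large systems. It improves on the $(N\ln N)^2$ scaling measured for feedback-optimized ensembles, and no reversible dynamics with bounded energy steps can have a smaller order. The ensemble admits one pair of defects, which is confined to slightly more than a correlation length.

## I. Introduction

A simulation at fixed temperature can stay for a long time in one region of configuration space, especially near a phase transition or in a frustrated system. Broad-histogram methods [1] avoid this by letting the energy wander between the ground state and the disordered regime. Their efficiency is measured by the mean number $\tau$ of updates per round trip. Free diffusion in energy would give $\tau\sim N^2$ for $N$ spins. With single-spin flips and a flat histogram, the measured times are about $N^{2.9}$ for the fully frustrated (FFI) and $N^{2.4}$ for the ferromagnetic (FMI) square-lattice Ising model [2].

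Trebst, Huse and Troyer [3] reduced both to $(N\ln N)^2$ by moving weight to energies of low diffusivity. For the ferromagnet, nonlocal updates give $N^2\ln N$ in the multibondic ensemble [4], and data consistent with $N^2$ have been reported in a study using Wolff clusters [5]. Irreversible spin flips give a speedup by a factor of two to four [6]. All these results are numerical. On the rigorous side, polynomial bounds are known for loop dynamics of ferromagnets [7] and vertex models [8] at fixed temperature. Recently, Feng, Guo and Zhang [9] proved that the random-cluster dynamics of a ferromagnet of bounded degree mixes in $O(N^2\ln N)$ steps, each of which requires a connectivity query.

In this paper we show that local updates attain the diffusive limit for both models. We give explicit weights with the following properties, where $c$ and $C$ denote positive constants independent of size and temperature.

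1. The round-trip time satisfies $cN^2\le\tau\le CN^2$. The lower bound holds for every reversible dynamics with bounded energy steps.
2. Spin configurations are weighted by their energy alone. They occupy a fraction at least $c$ of the run, and each energy level has probability at least $c/N$.
3. A run of $T$ updates determines the logarithm of the partition function with asymptotic variance at most $CN^2/T$, at every temperature.

The updates are worm moves [10] on the unsatisfied bonds [11], with a weight on the separation of the worm ends, as in Ref. [12]. The proof exchanges loops between two replicas, an idea that also underlies Refs. [7–9], and it uses bond variables of the kind introduced in Ref. [13]. The main new step is to show that loops barely larger than the correlation length suffice, even with frustration. Critical slowing down then becomes integrable over temperature.

## II. Allocation of weights

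### A. Worm dynamics

Consider $N=L^2$ spins on a torus, with $L$ even and large. For the FMI all $J_{ij}=1$. For the FFI [14], $J_{ij}=-1$ on the vertical bonds of odd columns and $J_{ij}=1$ otherwise. In the bond variables $x_{ij}=J_{ij}s_is_j$ the energy is $E=-\sum x_{ij}$. The ground-state energy $E_0$ is $-N$ for the FFI and $-2N$ for the FMI.

For arbitrary $x_{ij}=\pm1$, a plaquette is a *defect* if the products of $x$ and of $J$ around it differ. We allow *closed* states, which have no defect, and *open* states, which have two. A closed state is *physical* if it comes from periodic spins. This can be tracked with two parity bits.

An update first chooses a site. The choice is uniform over the lattice in a closed state, and uniform over the eight corners of the defects in an open state. It then proposes to reverse a uniformly chosen subset of the four bonds at that site. Proposals with more than two defects are rejected. The others are accepted with probability

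$$\min\left(1,\frac{w(x')P_0(x',x)}{w(x)P_0(x,x')}\right),\tag{1}$$

where $P_0$ is the proposal probability and $w$ the weight. An update changes $E$ by at most 8. The chain is irreducible, since open states can be closed and two closed states differ by loops on the dual lattice.

### B. Round-trip time

A round trip leads from a physical ground state to a physical state with $E\ge0$ and back. For a reversible chain $P$ with equilibrium distribution $\pi$, the steady-state rate of round trips is the effective conductance between these sets. The Dirichlet principle [15] gives

$$\frac1\tau=\min_f\mathcal E(f),\qquad \mathcal E(f)=\frac12\sum_{x,x'}\pi(x)P(x,x')[f(x)-f(x')]^2,\tag{2}$$

where $0\le f\le1$, with $f=0$ on the first set and $f=1$ on the second. This formula is exact and includes all memory effects in the motion of the energy.

Suppose that each step changes $E$ by at most $\Delta$. The trial function $(E-E_0)/|E_0|$, truncated to $[0,1]$, gives

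$$\tau\ge 2E_0^2/\Delta^2 .\tag{3}$$

This is the lower bound in property 1, for any weights and any such reversible dynamics.

### C. The optimized ensemble

We use the length

$$\xi=e^{2\beta}\quad\text{(FFI)},\qquad \xi=e^{\beta}+|\beta-\beta_c|^{-1}\quad\text{(FMI)},$$

which bounds the correlation length. The confinement radius is $R_1=20\,\xi^{1+\eta}$, with $\eta=1/100$. Let $r$ be the distance between the defects in the maximum norm, with $r=0$ in closed states.

For the FFI, call a site *odd* if the sum of its coordinates is odd. Let $\kappa$ be the sum, over all odd sites, of the four products of perpendicular bond variables at that site. The two terms belonging to a plaquette cancel unless it is a defect, so $\kappa\in\{0,\pm4\}$. For the FMI set $\kappa=0$.

With $Z(\beta)$ the sum of $e^{-\beta E}$ over physical states, define

$$u_\beta=\frac{e^{-\beta E}(\cosh4\beta)^{-\kappa/8}}{Z(\beta)},\qquad \psi=\Big(1+\frac r{R_1}\Big)^{-3},\qquad
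w_\beta=\begin{cases}Nu_\beta&\text{closed},\\ \psi u_\beta&\text{open}.\end{cases}\tag{4}$$

Define also

$$\mathcal D_\beta(f)=\sum_{x,x'}\min\{\psi u_\beta(x),\psi u_\beta(x')\}\,[f(x)-f(x')]^2,$$

where the sum runs over pairs that can be proposed in both directions.

Put $n=L/2$ for the FFI and $n=L$ for the FMI. Let $\xi_1=(n/80)^{1/(1+\eta)}$ be the value of $\xi$ at which $R_1=n/4$. Let $V=\ln2\xi$ for $\beta\le1$ and $V=\xi^{-2}\ln 2\xi$ for $\beta>1$, and set

$$\begin{array}{lll}
\zeta=NV\xi^{2\eta},& M=N\xi^{2+2\eta-1/12}&\quad\text{for }\xi\le\xi_1,\\[2pt]
\zeta=\mathrm{Var}_\beta E,& M=N^2\xi_1^{-1/12}&\quad\text{for }\xi>\xi_1.
\end{array}\tag{5}$$

Averages with subscript $\beta$ are canonical averages over physical states. In Secs. III and IV we prove, for every $\beta$ and every function $f$, that

$$\sum_xw_\beta(x)\le CM,\tag{6}$$

$$\mathrm{Cov}_\beta(E,f)^2\le C\zeta\,\mathcal D_\beta(f),\tag{7}$$

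$$\int_0^\infty\!\sqrt{\zeta M}\,d\beta\le CN.\tag{8}$$

The ensemble to be simulated is

$$w(x)=\int_0^\infty\!\sqrt{\zeta/M}\;w_\beta(x)\,d\beta+\frac{[x\text{ physical}]}{g(E(x))}.\tag{9}$$

Here $[\cdot]$ is an indicator and $g(E)$ counts physical states. The square root follows the allocation rule of Ref. [3]; see also Ref. [16].

The weights depend only on $E$, $r$, $\kappa$ and on whether the state is physical. They can be tabulated from the exact density of states [17], after which an update takes constant time. Errors in the table by a bounded factor affect only the constants below.

The number of physical energy levels lies between $cN$ and $N+1$. By Eqs. (6) and (8), the total weight is therefore at most $CN$, which proves property 2.

Every possible proposal has $w_\beta P_0\ge\psi u_\beta/128$. The minimum of two integrals is at least the integral of the minimum, so

$$\mathcal E(f)\ge\frac cN\int_0^\infty\!\sqrt{\zeta/M}\;\mathcal D_\beta(f)\,d\beta .$$

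Since $\partial_\beta\langle f\rangle_\beta=-\mathrm{Cov}_\beta(E,f)$, Eqs. (7) and (8) and the Cauchy–Schwarz inequality give, for $0\le\beta\le\infty$,

$$\big(\langle f\rangle_\beta-\langle f\rangle_0\big)^2\le C\int_0^\infty\!\sqrt{\zeta M}\,d\beta'\int_0^\infty\!\sqrt{\zeta/M}\;\mathcal D_{\beta'}(f)\,d\beta'\le CN^2\,\mathcal E(f).\tag{10}$$

The minimizer in Eq. (2) has $\langle f\rangle_\infty=0$. It also has $\langle f\rangle_0\ge1/2$, because reversing one sublattice maps $E$ to $-E$. Hence $\tau\le CN^2$.

## III. Bounds from two replicas

We use the Griffiths and GHS inequalities and the Fortuin–Kasteleyn (FK) representation [18]. We also need three facts about the square-lattice ferromagnet at coupling $K$, whose dual coupling is given by $e^{-2K^*}=\tanh K$.

* **(a)** For $K<K_c$, $\langle s_0s_j\rangle\le e^{-2(K^*-K)\|j\|_\infty}$ in the plane [19].
* **(b)** At $K_c$, the magnetization at the center of a box of radius $R$ with plus boundary is at most $CR^{-1/8}$ [20].
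* **(c)** For $K\ne K_c$, the $K$-derivative of the nearest-neighbor correlation in the plane is at most $C\ln(2+|K-K_c|^{-1})$, and at most $Ce^{-8K}$ for $K\ge1$ [21]. This derivative is the sum of the covariances of one bond with all bonds, each of which is nonnegative.

From here on $\beta>0$ is fixed, and $\Lambda_R$ denotes a box of radius $R$.

### A. Vertex representation

Both models can be written on an $n\times n$ torus with spins $\sigma$ on the sites and $\sigma'$ on the faces. For an edge $v$, let $\epsilon_v$ be the product of the two spins $\sigma$ at its ends, and $\epsilon'_v$ the product of the two spins $\sigma'$ beside it. The weight of a configuration is $\prod_vW(\epsilon_v,\epsilon_v')$.

For the FMI, $\sigma=s$ and the $\sigma'$ are free dummy spins, so that $W(+,\pm)=1$ and $W(-,\pm)=t=e^{-2\beta}$. For the FFI we follow Forgacs [22] and sum out the odd sites, which become the edges $v$. The spins with two even coordinates are the $\sigma$, and those with two odd coordinates are the $\sigma'$. As checked below,

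$$W(+,+)=a=\sqrt{\cosh4\beta},\qquad W(\pm,\mp)=b=\cosh2\beta,\qquad W(-,-)=1.\tag{11}$$

Note that $a\ge b\ge1$ and $a^2+1=2b^2$.

We regard the edges $v$ as the *vertices* of the medial lattice. Its *links* correspond to adjacent site–face pairs and carry the variables $y=\sigma\sigma'$. More generally, we give each half-link its own sign, subject to the four signs at each vertex having product one. A link is a defect if its halves differ. Then $\epsilon_v$ is the product of two half-links at $v$ that belong to one face, and $\epsilon'_v$ the product of two that belong to one site.

Call $y$ physical if it comes from periodic spins. Let $\hat W(y)$ be $\prod_vW$ divided by its sum over physical $y$. A *step* reverses two half-links at one vertex, with at most two defects before and after. Define

$$D(f)=\sum_{\text{steps }y\to y'}\min\{\psi\hat W(y),\psi\hat W(y')\}\,[f(y)-f(y')]^2 .$$

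Measuring $r$ on the new lattice changes $\psi$ by a bounded factor only.

For the FFI, links are the original plaquettes. The half-link at an odd site $v$ is the product of the two bonds at $v$ that border the plaquette, with an extra minus sign in odd columns. This identifies the two notions of defect. Given $y$, the four bonds at $v$ are fixed up to a common sign. Let $S_v$ be their sum and $\kappa_v$ their contribution to $\kappa$. Checking the four possible patterns gives

$$\cosh(\beta S_v)\,a^{-\kappa_v/4}=W(\epsilon_v,\epsilon'_v).$$

Thus $\hat W(y)$ is the sum of $u_\beta$ over the preimages of $y$, and the common signs at different $v$ are independent given $y$. Let $\bar f(y)$ be the corresponding conditional average of $f$. For the FMI, let $\bar f(y)$ be the value of $f$ at $x=\epsilon$.

In both cases

$$D(\bar f)\le C\mathcal D_\beta(f).\tag{12}$$

For the FFI, couple the preimages of $y$ and $y'$ so that they agree away from $v$, and apply Jensen's inequality. Each coupled pair is a possible update in both directions, and its probability is at most either marginal. For the FMI, a step that changes $x$ reverses one bond. Such an update arises from a bounded number of placements of the defective links. For each placement, $x$ has $2^N$ preimages, just as in the normalization.

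Put $O_v=\partial_\beta\ln W(\epsilon_v,\epsilon'_v)$, so that $|O_v|\le2$. For physical $y$, the conditional mean of $E$ is $-\sum_vO_v$ up to a constant. Hence

$$\mathrm{Cov}_\beta(E,f)=-\mathrm{Cov}\Big(\sum_vO_v,\bar f\Big)+\big\langle\mathrm{Cov}(E,f\mid y)\big\rangle.\tag{13}$$

The last term vanishes for the FMI. For the FFI, the Efron–Stein inequality for the independent signs gives $\langle\mathrm{Var}(f\mid y)\rangle\le\mathcal D_\beta(f)$. Also,

$$\langle\mathrm{Var}(E\mid y)\rangle=\sum_v\Big\langle \frac{S_v^2}{\cosh^2\beta S_v}\Big\rangle\le\min\{CN\xi^{-2},\mathrm{Var}_\beta E\}\le C\zeta .$$

The last term of Eq. (13) therefore obeys Eq. (7). Only the first term remains to be bounded.

### B. Weight of the defects

Besides $W$ we use the weights $W^-=[\epsilon'=1]$ and $W^+=[\epsilon=1]$. A *model* assigns one of $W^-,W,W^+$ to each vertex.

For $\mu=\pm1$ we have

$$W(\epsilon,+)+\mu W(\epsilon,-)=\alpha\,t_1^{(1-\mu)/2}\,t_2^{(1-\epsilon\mu)/2}.\tag{14}$$

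For the FMI, $\alpha=2$, $t_1=0$ and $t_2=t$. For the FFI, $\alpha=a+b$ and $t_{1,2}=(b\mp1)/(a+b)$. Writing $t_i=e^{-2K_i}$, the FFI couplings $K_1>K_c>K_2$ are dual to each other, since $t_1+t_2+t_1t_2=1$. This is the known reduction to two ferromagnets [22]. Equation (14) also holds for $W^+$, with $t_1=t_2=0$.

Consider a model built from $W$ and $W^+$. Let $G$ be the sum of its normalized weights over all $y$ with two prescribed defects, which lie in faces $p$ and $p'$. We claim that

$$G\le16\,\langle s_ps_{p'}\rangle\le16,\tag{15}$$

where the average refers to a ferromagnet on the faces with $\tanh K=t_2$. The bound 16 also holds for the sum over all $y$ without defects.

To prove this, note that for given defects the pair $(\epsilon,\epsilon')$ determines $y$ up to a global sign. The defects prescribe the product of $\epsilon$ around each face and of $\epsilon'$ around each site. Enforce the site conditions by summing over a spin $\mu_i$ at each site, and let $\mu_v$ be the product at the ends of $v$. The sum over $\epsilon'$ then produces the factors (14), times a sign which we bound by one.

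With $\nu_v=\epsilon_v\mu_v$, the remaining sum factorizes. One factor is the partition function of $\mu$. The other is the high-temperature series for the numerator of $\langle s_ps_{p'}\rangle$.

The normalization is treated in the same way, except that there $\epsilon'$ and $\nu$ are restricted to the periodic sector. Each has ferromagnetic weights, and antiperiodic partition functions of a ferromagnet do not exceed the periodic one. Removing each restriction thus costs at most a factor of four. This proves Eq. (15).

Now take the homogeneous model and let $\xi_*=\min(\xi,\xi_1)$. If $\xi_*$ is large, then $K\le K_c+C/\xi_*$ in both cases. For $r\ge C\xi_*^{1/3}$, surround $p$ and $p'$ by disjoint boxes of radius $\xi_*^{1/3}$ with plus boundary. The $K$-derivative of the central magnetization is at most $C\xi_*^{2/3}$, by counting bonds. Griffiths' inequality and fact (b) give

$$G\le C\big(\xi_*^{-1/24}+\xi_*^{-1/3}\big)^2\le C\xi_*^{-1/12}.$$

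For bounded $\xi_*$ this already follows from Eq. (15). Summing over the positions of the defects yields

$$\sum_xw_\beta(x)\le CN\big[\xi_*^{2/3}+\xi_*^{-1/12}\min(R_1^2,N)\big]\le CM,$$

which is Eq. (6).

### C. Dependence on boundary conditions

Take independent replicas 1 and 2, with weights $W_1$ and $W_2$ at a given vertex. Fix the overlaps $q=\epsilon^{(1)}\epsilon^{(2)}$ and $q'=\epsilon'^{(1)}\epsilon'^{(2)}$. As the remaining variables we take $\theta=\epsilon^{(2)}$ and $\theta'=\epsilon'^{(1)}$, one from each replica. This choice removes the frustration. The joint weight is

$$\Phi=W_1(q\theta,\theta')\,W_2(\theta,q'\theta').$$

For the FFI with $W_1=W_2=W$, Eq. (11) gives

$$\Phi=\begin{cases}
1+(b^2-1)\big([\theta=1]+[\theta'=1]\big)&(q,q')=(+,+),\\
b+b(a-1)[\theta=1]&(q,q')=(+,-),\\
b+b(a-1)[\theta'=1]&(q,q')=(-,+),\\
a+(b^2-a)[\theta\theta'=1]&(q,q')=(-,-).
\end{cases}\tag{16}$$

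For the FMI, $\Phi=t^2+(1-t^2)[\theta=1]$ if $q=+$, and $\Phi=t$ otherwise. References to Eq. (16) include this case. All coefficients are nonnegative. Each term is also invariant under exchange of the replicas, which maps $(\theta,\theta')$ to $(q\theta,q'\theta')$.

Order the weights as $W^-\le W\le W^+$. Whenever $W_1\le W_2$, the function $\Phi$ is a polynomial in $\theta,\theta'$ with nonnegative coefficients. Apart from Eq. (16), the only cases are $[\theta'=1]W_2(\theta,q')$ and $[\theta=1]W_1(q,\theta')$. In these it holds because all three weights are nondecreasing in each argument.

Call $\chi=\sigma_A\sigma'_B$ an *even monomial* if it is the product over an even set $A$ of sites and an even set $B$ of faces. Put

$$m=\sigma_A^{(2)}\sigma_B'^{(1)},\qquad \tilde m=\sigma_A^{(1)}\sigma_B'^{(2)} .$$

With $q_A=\sigma_A^{(1)}\sigma_A^{(2)}$ and $q'_B=\sigma_B'^{(1)}\sigma_B'^{(2)}$, we have $\chi^{(1)}=q_Am$, $\chi^{(2)}=q'_Bm$ and $\tilde m=q_Aq'_Bm$. Consequently,

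$$\big|\mathbb E[\chi^{(1)}-\chi^{(2)}\mid\omega]\big|=\mathbb E[m-\tilde m\mid\omega]\tag{17}$$

for any conditioning $\omega$ that fixes the overlaps and has $\mathbb E[m\mid\omega]\ge0$.

If $W_1\le W_2$ at every vertex, conditioning on the overlaps alone has this property, by the positivity of the coefficients. We obtain an inequality of Ginibre–Lebowitz type [23],

$$|\langle\chi\rangle_1-\langle\chi\rangle_2|\le\langle\sigma_A\rangle_2\langle\sigma'_B\rangle_1-\langle\sigma_A\rangle_1\langle\sigma'_B\rangle_2.\tag{18}$$

Write $\delta(R)$ for any bound of the form $CR^Ce^{-cR/\xi}$. We claim that two models which equal $W$ on $\Lambda_R$, each on a torus with $n\ge4R$, satisfy

$$|\langle\chi\rangle_1-\langle\chi\rangle_2|\le\delta(R)\quad\text{for even monomials supported in }\Lambda_{R/2}.\tag{19}$$

First let $B$ be empty. By Eq. (18), $\langle\sigma_A\rangle$ lies between its values in the two extreme models, which have $W^-$ or $W^+$ everywhere outside $\Lambda_R$. These models are planar and do not depend on $n$. The transformation (14) is then exact. It gives $\sigma=\mu\nu$, where $\mu$ and $\nu$ are independent ferromagnets at couplings $K_1$ and $K_2$, both free or both wired. For the FMI, $\mu$ is constant. Each finite coupling has $|K_i-K_i^*|\ge1/\xi$, so it suffices to compare the free and wired correlations of one such ferromagnet.

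For $K<K_c$, their difference is at most the wired FK probability that $\Lambda_{R/2}$ is connected to the boundary. Indeed, off the boundary cluster the model is free on a smaller graph. This probability is at most the sum of the plus-boundary magnetizations in $\Lambda_{R/2}$. By GHS, each magnetization is at most its linear response to the boundary field. By fact (a) the sum is at most $\delta(R)$.

For $K>K_c$, an open FK circuit around $\Lambda_{R/2}$ in the free model wires a smaller domain. The difference is thus at most the probability that no such circuit exists. That is a connection event of the same kind in the dual model.

This proves Eq. (19) for $\sigma_A$. For $\sigma'_B$ it follows by exchanging sites and faces in the FFI, and it is trivial in the FMI. The general case follows by comparing each model with the $W^+$ extreme in Eq. (18).

In the homogeneous model we also have

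$$\langle\sigma'_p\sigma'_{p'}\rangle\le\delta(R)\quad\text{for faces at distance at least }R.\tag{20}$$

For the FMI this correlation vanishes. For the FFI, exchange sites and faces and impose $W^+$ outside a box of radius $R/2$ around one of the two sites. The correlation is then at most a plus-boundary magnetization of $\nu$, and $K_2<K_c$.

### D. Exchange of loops

Call $h$ *even* if it is a linear combination of even monomials, and let $\|h\|$ be the sum of the absolute values of the coefficients. Note that $\|h^2\|\le\|h\|^2$. Let $D_{z,R}$ be the form $D$ with $\psi$ replaced by one, restricted to steps whose vertex and defects lie in the box $\Lambda_{R+2}$ around $z$. For $R>n/4$ we keep all steps and also write $D_{\rm all}$.

We prove two estimates for the homogeneous model. The first is

$$\mathrm{Cov}(h,f)^2\le C\,\mathrm{Var}(h)\,D_{\rm all}(f).\tag{21}$$

For the second, let $20\le R\le n/4$, and let $h$ be even, of mean zero and supported in $\Lambda_{R/4}$. Then there is an even $h'$ of mean zero, supported in $\Lambda_{R+2}$, such that for all $f$

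$$\begin{gathered}
\big(\langle hf\rangle-\langle h'f\rangle\big)^2\le C\big(\langle h^2\rangle+\|h\|^2\delta(R)\big)\,D_{z,R}(f),\\
\langle h'^2\rangle\le\|h\|^2\delta(R),\qquad\max|h'|\le3\max|h|.
\end{gathered}\tag{22}$$

*Construction.* Draw replica 1 from the homogeneous model. Draw FK bonds between its faces using

$$W(\epsilon,\epsilon')=W(\epsilon,-)+\big(W(\epsilon,+)-W(\epsilon,-)\big)[\epsilon'=1].$$

Let $U$ be the set of faces of $\Lambda_R$ that these bonds do not connect to the outside. A vertex is *interior* if both of its faces lie in $U$. The event that $U$ takes a given value involves only the bonds at noninterior vertices. Summing over the other bonds therefore restores $W$ at the interior vertices.

Call $U$ *good* if it contains all faces touching $\Lambda_{R/2}$. FK connection probabilities equal the correlations in Eq. (20), so $U$ is good except with probability $\delta(R)$.

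Given $U$, draw replica 2 independently from the model with $W$ at interior vertices and $W^+$ elsewhere. Denote its averages by $\langle\cdot\rangle_U$. At each interior vertex, select one term of Eq. (16) with probability proportional to its value. Let $\omega$ record $U$, the noninterior FK bonds, the link variables in faces outside $U$, the overlap $y^{(1)}y^{(2)}$, and the selected terms.

Form a graph $H$ from the links of the faces in $U$. A vertex with a constant term is left intact. A vertex with the term $[\theta=1]$, $[\theta'=1]$ or $[\theta\theta'=1]$ is split into two vertices of degree two. We pair links in the same face, links at the same site, or opposite links, respectively. A vertex with only one face in $U$ already has degree two, and its FK bond is closed.

Suppose that we reverse, in both replicas, a set of half-links that is even at every vertex of $H$. This preserves the overlaps and the selected terms. It also preserves the weights at noninterior vertices, since those bordering $U$ depend only on $\epsilon$. Conversely, any two pairs compatible with $\omega$ differ by an even subgraph of $H$. Given $\omega$, the pair of replicas is therefore uniform on an orbit of the group $\mathcal G$ of even subgraphs of $H$. Let $p_\omega$ be the joint probability of $\omega$ and any one pair in this orbit.

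*Conditional variance.* With $f$ evaluated on replica 1, we show that

$$\mathbb E\,\mathrm{Var}(f\mid\omega)\le C\,D_{z,R}(f).\tag{23}$$

Let $\mathcal S_\omega$ consist of the states with at most two defects that arise from replica 1 by the reversals just described. Let $Q_\omega(f)$ be the sum of $[f(y)-f(y')]^2$ over the steps within $\mathcal S_\omega$. The group $\mathcal G$ acts on $\mathcal S_\omega$ and preserves $Q_\omega$. Decompose $f=\sum_\varphi f_\varphi$ according to the characters $\varphi$ of $\mathcal G$. The components are orthogonal both on the orbit and for $Q_\omega$, and the trivial component is constant on the orbit.

For a nontrivial $\varphi$, choose an oriented simple cycle on which $\varphi=-1$, and let $k$ be its length. Starting at any of its $k$ links, we can reverse the cycle in $k$ steps by moving one defect around it. This changes the sign of $f_\varphi$. Hence $4f_\varphi(y)^2$ is at most $k$ times the sum of the squared increments along the way.

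Average over the $k$ starting links, which cancels the factor $k$, and sum over $y$ in the orbit. No step occurs twice, because a step determines the starting link and the initial state. Thus $4\sum_yf_\varphi(y)^2\le Q_\omega(f_\varphi)$. Summing over $\varphi$ and $\omega$ gives

$$\mathbb E\,\mathrm{Var}(f\mid\omega)\le\sum_\omega p_\omega Q_\omega(f).$$

Now fix $y$ and consider all $\omega$ with $y\in\mathcal S_\omega$. Multiplying $y$ by the overlap gives a state $\tilde y$ of replica 2 with the same defects. The record $\omega$ is determined by $y$, $\tilde y$, the noninterior bonds and the selected terms. Moreover, $p_\omega$ is the normalized product of their local weights.

Summing over the selected terms restores the vertex weights of $y$ and $\tilde y$. Summing over $\tilde y$ gives at most 16, by Eq. (15). Summing over $U$ and the bonds gives at most $\hat W(y)$. Therefore

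$$\sum_{\omega:\,y\in\mathcal S_\omega}p_\omega\le16\,\hat W(y).$$

Applying this to both ends of each step proves Eq. (23).

*The whole torus.* Let $U$ consist of all faces, so that both replicas are homogeneous. The physical pairs compatible with $\omega$ now form a subset of an orbit. Enlarging a set cannot decrease the sum of squared deviations from its mean, so Eq. (23) holds with $D_{\rm all}$.

Exchange of the replicas preserves $\omega$. Hence $X=h^{(1)}-h^{(2)}$ has conditional mean zero, and

$$\mathrm{Cov}(h,f)=\mathbb E[Xf]=\mathbb E\,\mathrm{Cov}(X,f\mid\omega).$$

Since $\mathbb EX^2=2\,\mathrm{Var}(h)$, Eq. (21) follows by Cauchy–Schwarz.

*A finite box.* Here exchange symmetry is lost, and we use positivity in its place. The faces outside $U$ are connected, so $\sigma^{(2)}$ takes a single value on all their sites. In both replicas, reverse the sites where $\sigma^{(2)}$ differs from this value and the faces of $U$ where $\sigma'^{(1)}=-1$. The resulting pair has $\theta=\theta'=1$ at all interior vertices, so it lies in the orbit.

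For good $U$ and an even monomial in $\Lambda_{R/4}$, this pair has $m=1$. Thus $m$ is a character on the orbit, its conditional mean is 0 or 1, and Eq. (17) applies. Conditional independence of the replicas given $U$ yields

$$\mathbb E\big[[\text{good}](m-\tilde m)\big]=\mathbb E\Big[[\text{good}]\big(\langle\sigma_A\rangle_U\,\sigma_B'^{(1)}-\sigma_A^{(1)}\langle\sigma'_B\rangle_U\big)\Big]\le\delta(R).$$

The last step holds because, by Eq. (19), both terms equal $\langle\sigma_A\rangle\langle\sigma'_B\rangle$ up to $\delta(R)$.

Put $X=[\text{good}](h^{(1)}-h^{(2)})$. Expanding $h$ in monomials, and applying Eq. (19) to $h^2$, we find

$$\mathbb E\big|\mathbb E[X\mid\omega]\big|\le\|h\|\delta(R),\qquad \mathbb EX^2\le4\langle h^2\rangle+\|h\|^2\delta(R).$$

Define

$$h'=\mathbb E\Big[\,\mathbb E[X\mid\omega]+[\text{good}]\langle h\rangle_U+[\text{not good}]\,h^{(1)}\;\Big|\;y^{(1)}\Big].$$

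Then $\langle hf\rangle-\langle h'f\rangle=\mathbb E\,\mathrm{Cov}(X,f\mid\omega)$, and Eq. (23) gives the first line of Eq. (22). Taking $f=1$ shows that $\langle h'\rangle=0$. The second line follows from $|h'|\le3\max|h|$ and $\langle|h'|\rangle\le\|h\|\delta(R)$.

Finally, $h'$ depends only on the spins in $\Lambda_{R+2}$. It is even, because the construction respects global reversal of either $\sigma$ or $\sigma'$.

### E. Iteration over scales

If $\xi>\xi_1$, then $\psi\ge c$ on the whole torus. Equations (12), (13) and (21) give Eq. (7) directly.

If $\xi\le\xi_1$, divide the vertices by a square grid into at most $CN/\xi^2$ blocks of side at most $\lceil\xi\rceil$. Let $O_z$ be the sum of $O_v$ over the block centered at $z$. In Sec. IV we verify the equilibrium bound

$$\mathrm{Var}(O_z)\le C\xi^2V.\tag{24}$$

Start from $h_0=O_z-\langle O_z\rangle$. Apply Eq. (22) with radii $R_1$ and $R_{k+1}=R_k^4$ to obtain $h_1,h_2,\dots$. At the first radius above $n/4$, finish with Eq. (21).

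We have $\|h_0\|\le C\xi^2$ and $R_1/\xi\ge\xi^\eta$. For $k\ge1$, counting monomials gives $\|h_k\|\le e^{CR_k^2}$, while $R_{k+1}/\xi\ge R_k^3$. At every stage, therefore,

$$\langle h_k^2\rangle\le\|h_{k-1}\|^2\delta(R_k)\le CR_k^{-100}.$$

Since $\xi^2V\ge c$, it follows that

$$|\mathrm{Cov}(O_z,f)|\le C\big[\xi^2V D_{z,R_1}(f)\big]^{1/2}+C\sum_{k\ge2}\big[R_{k-1}^{-100}D_{z,R_k}(f)\big]^{1/2}.$$

A step contributes to $D_{z,R}$ for at most $C(R/\xi)^2$ blocks, and it then has $\psi\ge c(R_1/R)^3$. Hence

$$\sum_zD_{z,R}(f)\le C(R/\xi)^2(R/R_1)^3D(f).$$

Summing over blocks with the Cauchy–Schwarz inequality gives

$$\Big|\mathrm{Cov}\Big(\sum_vO_v,f\Big)\Big|\le C\Big[\sqrt{NV}\,\xi^\eta+\frac{\sqrt N}{\xi}\sum_{k\ge1}R_k^{-40}\Big]\sqrt{D(f)}\le C\sqrt{\zeta D(f)} .$$

With Eqs. (12) and (13), this proves Eq. (7).

## IV. Applications

It remains to verify Eqs. (24) and (8) for each model. For $\xi\le\xi_1$, Eq. (19) lets us compute averages of monomials within a block in the infinite plane. The error $\delta(R_1)$ decays faster than any power of $\xi$ and does not affect the bounds below.

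### A. Fully frustrated Ising model

For $\beta\le1$ the blocks have bounded size, and Eq. (24) is immediate. Let $\beta>1$. Differentiating Eq. (14) with respect to a separate $\beta$ at each vertex gives, in the plane and for $v\ne v'$,

$$\begin{aligned}
\langle O_v\rangle&=\partial_\beta\ln\alpha-\dot K_1(1-\langle\mu_v\rangle)-\dot K_2(1-\langle\nu_v\rangle),\\
\mathrm{Cov}(O_v,O_{v'})&=\dot K_1^2\,\mathrm{Cov}(\mu_v,\mu_{v'})+\dot K_2^2\,\mathrm{Cov}(\nu_v,\nu_{v'}).
\end{aligned}$$

Dots denote $\beta$-derivatives. From

$$t_{1,2}=\frac{1\mp b^{-1}}{1+\sqrt{2-b^{-2}}}$$

we see that $K_i-K_c$ and $\dot K_i$ are $O(\xi^{-1})$. Similarly, $\dot K_1+\dot K_2$ and $\partial_\beta\ln\alpha-2$ are $O(\xi^{-2})$.

Fact (c) gives $|\langle\mu_v\rangle-\langle\nu_v\rangle|\le C\xi^{-1}\ln2\xi$, and hence $\langle2-O_v\rangle\le CV$. Since $0\le O_v\le2$, we also have $\mathrm{Var}(O_v)\le CV$. By fact (c), the covariances with the other vertices are nonnegative and sum to at most $CV$. This proves Eq. (24), together with

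$$\langle E\rangle_\beta-E_0\le CN\xi^{-2}\ln2\xi\qquad(\beta>1,\ \xi\le\xi_1).\tag{25}$$

We turn to Eq. (8). The interval $\beta\le1$ contributes $O(N)$. For $\beta>1$ and $\xi\le\xi_1$,

$$\sqrt{\zeta M}=N\,\xi^{2\eta-1/24}\sqrt{\ln2\xi}.\tag{26}$$

The exponent is negative and $\xi\ge e^\beta$, so this range also contributes $O(N)$.

On the remaining half-line, the mean excitation energy $\bar e=\langle E\rangle_\beta-E_0$ decreases to zero. By Eq. (25), its initial value is at most $C\xi_1^{2\eta}\ln\xi_1$. An integer-valued variable whose mean has fractional part $\{\bar e\}$ has variance at least $\{\bar e\}(1-\{\bar e\})$. Using $d\bar e/d\beta=-\mathrm{Var}_\beta E$, we obtain

$$\int\!\sqrt{\mathrm{Var}_\beta E}\;d\beta\le\int\frac{d\bar e}{\sqrt{\{\bar e\}(1-\{\bar e\})}}\le C\xi_1^{2\eta}\ln\xi_1 .\tag{27}$$

Multiplication by $\sqrt M=N\xi_1^{-1/24}$ gives $o(N)$. This proves Eq. (8), and with it $\tau=\Theta(N^2)$ for the FFI.

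### B. Ferromagnetic Ising model

Here $O_v=\epsilon_v-1$, and Eq. (24) follows directly from fact (c). Griffiths' inequality gives $\langle\epsilon_v\rangle\ge\tanh\beta$, which implies Eq. (25). The range $\beta>1$ is therefore covered by Eqs. (26) and (27).

For $\beta\le1$ and $\xi\le\xi_1$,

$$\sqrt{\zeta M}=N\xi^{1+2\eta-1/24}\sqrt{\ln2\xi}\le CN|\beta-\beta_c|^{-0.98}.$$

This singularity is integrable, so the contribution is $O(N)$.

There remains a window of width $O(1/\xi_1)$ around $\beta_c$. Apply Eq. (19) at its endpoints and fact (c) between them. This shows that the mean energy changes across the window by at most $CN\xi_1^{-1}\ln\xi_1$. That change is the integral of $\mathrm{Var}_\beta E$, so Cauchy–Schwarz gives

$$\int\!\sqrt{\mathrm{Var}_\beta E}\;d\beta\le C\big(N\xi_1^{-2}\ln\xi_1\big)^{1/2}\le C\xi_1^{\eta}\sqrt{\ln\xi_1}.$$

The window thus contributes $o(N)$ to Eq. (8), and $\tau=\Theta(N^2)$ holds for the FMI as well.

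## V. Statistical errors

Short round trips are useful only if they lead to accurate measurements. Reference [3] found this connection numerically. For the free energy in the present ensemble, it follows from Eq. (10).

Let $Y_\beta(x)=[x\text{ physical}]\,e^{-\beta E}/w(x)$. The ratio of the time averages of $Y_\beta$ and $Y_0$ estimates $Z(\beta)/Z(0)$, and $Z(0)=2^{N-1}$ is known. To leading order in the run length $T$, the error in the logarithm of this ratio is the time average of

$$\phi=\frac{Y_\beta}{\pi(Y_\beta)}-\frac{Y_0}{\pi(Y_0)} .$$

This function satisfies $\pi(\phi f)=\langle f\rangle_\beta-\langle f\rangle_0$. By the central limit theorem for finite reversible chains [15], $\sqrt T$ times the error converges to a normal variable with variance

$$2\pi\big(\phi\,(1-P)^{-1}\phi\big)-\pi(\phi^2)\le2\sup_f\frac{\pi(\phi f)^2}{\mathcal E(f)}\le CN^2.\tag{28}$$

This proves property 3. The constant does not depend on $\beta$. Taking $\beta\to\infty$ gives the same bound for $\ln g(E_0)$, which for the FFI is the extensive residual entropy.

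## VI. Conclusions

With one confined pair of defects, a broad-histogram simulation with local updates completes round trips in $\Theta(N^2)$ steps for both the fully frustrated and the ferromagnetic 2D Ising model. This is the optimal order for reversible dynamics with bounded energy steps. The weight of a distant defect pair falls as a power of the correlation length. The cost of moving the worm therefore grows more slowly than $\xi^2$, which is the threshold at which the integral (8) would produce logarithms.

The result concerns the enlarged state space, and it does not determine the best scaling for single-spin flips alone. As in Ref. [3], the round-trip time refers to fixed weights and excludes the cost of finding them. We have not optimized the constants or performed simulations, so the system size at which the asymptotic gain becomes a practical one is not known. Since the weights need only be correct to within a bounded factor, it would be natural to learn them by feedback in both the energy and the defect separation, also for models with no exact solution.
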